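# Stable resonances of hyperbolic attractors: location and cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruelle's theory splits the susceptibility of a hyperbolic attractor into a stable and an unstable part. Cessac and Sepulchre computed the poles of both parts in toy models with a non-fractal attractor. We treat all mixing hyperbolic attractors of smooth diffeomorphisms. Each part extends meromorphically to the whole plane, and the stable poles are zeros of an explicit determinant built from periodic orbits. When the weakest contracting direction is an orientable line, we express the leading stable pole through a topological pressure and give criteria for its presence. Finally, for a generic attractor in any dimension, no stable pole is a Ruelle–Pollicott resonance, and every stable pole is cancelled by an opposite pole of the unstable part.

## 1. Introduction

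At equilibrium, the response of a system to a weak forcing is a correlation function. For a dissipative hyperbolic system, Ruelle [1,2] showed that the response is a sum of two terms. The *unstable* term is still a correlation function, while the *stable* term describes the return to the attractor. He expected the two terms to have different poles in the frequency domain, and asked for examples in which they separate away from equilibrium [3, §3].

Cessac and Sepulchre reported numerical evidence for stable resonances in a network [4]. In [5] they computed them for chaotic rotators, and in higher dimension under four factorisation hypotheses, one of which decouples the stable and unstable coordinates. They identified the poles of the unstable part with the Ruelle–Pollicott resonances, and left fractal attractors open.

It has since become standard that the *total* susceptibility of a smooth hyperbolic attractor is meromorphic in the plane, with poles at Ruelle–Pollicott resonances [6,7,8]. This does not settle the question for the two parts, because the splitting of the tangent space is in general only Hölder continuous. To our knowledge, they have been controlled only in a disc slightly larger than the unit disc [3].

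We prove three results, with no factorisation hypothesis.

1. Both parts are meromorphic in the whole plane, and an explicit determinant locates the stable poles (Theorem 1).
2. Stable poles do occur for large classes of attractors, including fractal ones, and the leading pole is given by a pressure (Theorem 2).
3. Generically, the stable poles are all distinct from the Ruelle–Pollicott resonances, but they are also poles of the unstable part and cancel in the sum (Theorem 3).

So the classification proposed in [5] fails for typical attractors that have stable poles, and the separation sought by Ruelle is exceptional.

Several tools are borrowed. Lifting to a Grassmann bundle to handle Hölder weights appears in [9,10,11]. First variations of resonances have been used to prove generic simplicity, for instance by Jézéquel [12]. The uniqueness lemma in our Appendix is close to results of Weich [13] and of Lefeuvre and Potrie [14] for Anosov flows.

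Section 2 fixes the setting. Sections 3, 4 and 5 prove the three theorems. Section 6 returns to the frequencies and relaxation times discussed in [5]. Two lemmas on distributions are left to the Appendix.

## 2. The response formula and its two parts

### 2.1 The susceptibilities

Let $F$ be a $C^\infty$ diffeomorphism of a closed connected manifold $M$. Let $\Lambda$ be a topologically mixing hyperbolic attractor, with SRB measure $\rho$ and splitting $E^u\oplus E^s$ of dimensions $d_u,d_s\ge1$. Only the restriction of $F$ to a trapping neighbourhood matters. For a smooth observable $A$ and a smooth vector field $X=X^u+X^s$, put

$$
\chi(t)=\int d(A\circ F^t)(X)\,d\rho,\qquad
\chi^s(t)=\int d(A\circ F^t)(X^s)\,d\rho,\qquad \chi^u=\chi-\chi^s .
$$

The susceptibility is $\hat\chi(z)=\sum_{t\ge0}\chi(t)z^t$, with $z=e^{i\omega}$, and likewise for the two parts. We write $J^u_t=|\det DF^t|_{E^u}|$, $J^u=J^u_1$, and $P$ for the topological pressure. Recall that $P(-\log J^u)=0$.

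We use the following classical facts [15,16]. Local unstable leaves lie in $\Lambda$, and local stable leaves foliate a neighbourhood of $\Lambda$. Both families are continuous in the $C^\infty$ topology. Every global leaf meets $\Lambda$ in a dense subset. Volume disintegrates along stable leaves, and $\rho$ along unstable leaves, with densities that are uniformly smooth on the leaves.

Let $N^u$ and $N^s$ be the conormal bundles of the leaves. Integration by parts on each leaf shows that the wavefront set of $\rho$ lies in $N^u$. In the same way, a continuous function that is uniformly smooth along stable leaves has its wavefront set in $N^s$ (compare [13]).

### 2.2 Transfer operators

Suppose $F$ lifts to a smooth linear cocycle $T$ on a vector bundle. Let $\mathcal L$ be the push-forward of distributional densities with values in this bundle, localised to a trapping neighbourhood. We need three known properties.

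**(T1)** [7, Theorems 2.1 and 2.2] The determinant

$$
\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{F^np=p}\frac{\operatorname{tr}T^n_p}{|\det(1-DF^n_p)|}\Big),
\tag{1}
$$

with $p\in\Lambda$, is entire. For every $R$, there is a Banach space of distributions on which $(1-z\mathcal L)^{-1}$ is meromorphic in $|z|<R$. Its poles are the zeros of (1), and the order of a zero is the algebraic multiplicity of the eigenvalue $1/z$.

**(T2)** These spaces impose an arbitrarily high Fourier regularity outside a cone around $N^u$, and allow an arbitrarily low one inside it. Generalised eigenvectors do not depend on the space [7, §4 and Appendix A]; see also [17]. Hence, for large enough orders, a given distribution supported in $\Lambda$ with wavefront set in $N^u$ belongs to the space. A given distribution with wavefront set in $N^s$ belongs to its dual.

A spectral projector has the form $\sum_i h_i\otimes\ell_i$, with $\ell_i(h_j)=\delta_{ij}$. The $h_i$ are supported in $\Lambda$. Over $\Lambda$, the wavefront sets of $h_i$ and $\ell_i$ lie in $N^u$ and $N^s$ respectively. The pairing is the usual one for distributions with transverse wavefront sets.

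**(T3)** [18], [6, §8], [8, §5.3] The zeros of (1), with multiplicities, depend continuously on the map. Away from them, the resolvent is bounded locally uniformly in $F$.

Let $\Phi_\tau$ be the flow of a field $Y$, also acting on the bundle, and put $\mathcal D_Y=\frac{d}{d\tau}\Phi_{\tau*}|_{\tau=0}$. If an eigenvalue of multiplicity $m$ continues along $\Phi_\tau\circ F$ as a single eigenvalue $\lambda_\tau$, then

$$
m\,\frac{d}{d\tau}\log\lambda_\tau\Big|_{\tau=0}=\sum_i\ell_i(\mathcal D_Yh_i).
\tag{2}
$$

These perturbation results rest on uniform Lasota–Yorke estimates, which are the same for bundles as for scalar weights [7, §2].

For the trivial bundle we write $L$ for the operator and $\Delta$ for the determinant. The eigenvalues in (T1) are then the *Ruelle–Pollicott resonances*. We have $\chi(t)=\langle L^t\mathcal D_X\rho,A\rangle$, and correlations are given by $\langle L^t(B\rho),A\rangle$. Thus the poles of $\hat\chi$, and those of the transforms of correlation functions of smooth observables, are zeros of $\Delta$.

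## 3. The stable susceptibility in the complex plane

If $F^np=p$, let $s_i$ and $u_j$ be the eigenvalues of $DF^n_p$ on $E^s$ and $E^u$. Define

$$
\Delta^s(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{F^np=p}
\frac{\sum_i s_i}{|\det(1-DF^n_p)|\,\prod_{i,j}(1-s_i/u_j)}\Big).
\tag{3}
$$

**Theorem 1.** *The function $\Delta^s$ is entire and has no zero in $|z|\le1$. For all smooth $A$ and $X$, the functions $\Delta^s\hat\chi^s$ and $\Delta\Delta^s\hat\chi^u$ are entire. Away from the zeros of $\Delta^s$, the function $\hat\chi^s$ depends continuously on $F$, locally uniformly in $z$.*

*Proof.* Let $\tilde M$ be the bundle of $d_u$-planes $V\subset T_xM$, and put $\tilde F(x,V)=(Fx,DF\,V)$. The set $\tilde\Lambda=\{(x,E^u(x)):x\in\Lambda\}$ is invariant. Its vertical tangent space is $\operatorname{Hom}(E^u,E^s)$, on which the derivative is the contraction $a\mapsto DF\,a\,DF^{-1}$.

So $\tilde\Lambda$ is a mixing hyperbolic attractor, conjugate to $\Lambda$. Its unstable leaves are the tangent lifts of those of $\Lambda$. Its local stable leaves are the local preimages of stable leaves. Its SRB measure $\tilde\rho$ is the lift of $\rho$.

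Let $Q$ be the smooth bundle with fibre $T_xM/V$, with the cocycle induced by $DF$. Let $\mathcal L$ be its transfer operator. At a periodic point the cocycle has eigenvalues $s_i$, and the vertical derivative has eigenvalues $s_i/u_j$. Thus the determinant (1) is exactly $\Delta^s$. The inner sum in (3) is at most $C\theta^n\sum_p1/J^u_n(p)=O(\theta^n)$ for some $\theta<1$, which excludes zeros in $|z|\le1$.

The field $X$ defines a smooth section $[X]$ of $Q$. Near $\tilde\Lambda$, define a section $g$ of $Q^*$ by

$$
g(x,V)[v]=dA_x(\pi v),
$$

where $\pi$ is the projection along $V$ onto the tangent space of the stable leaf through $x$. Since the stable projection commutes with $DF$,

$$
\chi^s(t)=\big\langle\mathcal L^t([X]\tilde\rho),\,g\big\rangle .
\tag{4}
$$

The section $g$ is not smooth in general. It is, however, continuous and uniformly smooth along the stable leaves of $\tilde F$. By (T2) it lies in the dual of the spaces that contain $[X]\tilde\rho$. The duality pairing agrees with the integral in (4), as one sees by mollifying $g$. Now (T1) gives the assertion on $\hat\chi^s$, and $\hat\chi^u=\hat\chi-\hat\chi^s$ gives the one on $\hat\chi^u$.

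All the bounds are locally uniform in $F$, and each coefficient $\chi^s(t)$ is continuous in $F$. Vitali's theorem gives the last assertion. ∎

## 4. The leading stable resonance

A zero of $\Delta^s$ need not be a pole. For a linear automorphism of the torus, $\hat\chi^s$ is entire. To exhibit poles we assume, in this section only:

**(W)** There is a continuous invariant splitting $E^s=E^w\oplus E^{ss}$, where $E^w$ is an orientable line bundle and $\|DF^t|_{E^{ss}}\|\le C\theta^t\|DF^t|_{E^w}\|$ with $\theta<1$. The case $E^{ss}=0$ is allowed.

This open condition holds for Anosov maps of the 2-torus, for the usual attractors derived from them, and for standard solenoids with two distinct contraction rates.

Let $\mathbf w$ be a continuous unit section of $E^w$. Let $\alpha$ be the covector that vanishes on $E^u\oplus E^{ss}$ and has $\alpha(\mathbf w)=1$. Since $\Lambda$ is connected, $DF^t\mathbf w=\sigma^tJ^w_t\,\mathbf w\circ F^t$, with a constant sign $\sigma$ and a positive Hölder function $J^w_t$. Put $J^w=J^w_1$ and

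$$
P_0=P(\log J^w-\log J^u)<0,\qquad \lambda_0=\sigma e^{P_0}.
$$

**Theorem 2.** *Under (W), there are finite measures $\mu_\pm$ with support $\Lambda$ such that, exponentially fast,*

$$
\lambda_0^{-t}\chi^s(t)\longrightarrow c(X)\,C(A),\qquad
c(X)=\int\alpha(X)\,d\mu_-,\quad C(A)=\int dA(\mathbf w)\,d\mu_+ .
\tag{5}
$$

*The functional $c$ is not zero. Moreover:*

*(a) if the slices $\Lambda\cap W^s_{\rm loc}(x)$ are totally disconnected, then $C\ne0$;*

*(b) if $d_s=1$, then $C=0$ if and only if $\Lambda=M$ and $\rho$ is the measure of maximal entropy.*

*Whenever $c(X)C(A)\ne0$, the pole of $\hat\chi^s$ closest to the origin is unique, simple and equal to $1/\lambda_0$.*

### 4.1 Asymptotics of the stable response

The potentials $f_0=-\log J^u$ and $f_1=f_0+\log J^w-P_0$ have zero pressure. Their equilibrium states are $\rho$ and a measure $\mu$.

Code $\Lambda$ by a Markov partition [15] and write $f_i=f_i^++v_i-v_i\circ F$. Here $f_i^+$ depends only on the symbols at times $\ge0$, and $e^{f_i^+}$ sums to one over one-sided preimages. The equilibrium state of $f_i$ is $m_i\otimes k_i$: the future has law $m_i$, and the past is then drawn one symbol at a time with probabilities $e^{f_i^+}$. With $v=v_1-v_0$, define

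$$
\mu_-=e^{v}\,m_1\otimes k_0,\qquad \mu_+=e^{-v}\,m_0\otimes k_1 .
$$

Both measures charge every cylinder. For continuous $G$ and $H$ we claim that

$$
e^{-tP_0}\!\int G\,J^w_t\,H\circ F^t\,d\rho\to\mu_-(G)\mu_+(H),
\qquad
e^{tP_0}\!\int \frac{G}{J^w_t}\,H\circ F^t\,d\mu\to\mu_+(G)\mu_-(H).
\tag{6}
$$

Indeed,

$$
e^{-tP_0}J^w_t=e^{v-v\circ F^t}\exp\sum_{j<t}(f_1^+-f_0^+)\circ F^j .
$$

Multiplying $\rho$ by the last factor gives a probability measure in which the symbols at times $t-1,\dots,0$ are drawn with $k_1$ instead of $k_0$. Seen from time $t$, it converges to $m_0\otimes k_1$.

Condition on all symbols from time $t-r$ onwards, with $r$ fixed. By the Ruelle–Perron–Frobenius theorem, the law seen from time $0$ converges to $m_1\otimes k_0$, uniformly in the conditioning. Approximating by cylinder functions gives the first limit. Exchanging the indices $0$ and $1$ gives the second.

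By (W),

$$
\chi^s(t)=\sigma^t\int\alpha(X)\,J^w_t\,\big(dA(\mathbf w)\big)\circ F^t\,d\rho+O\Big(\theta^t\!\int J^w_t\,d\rho\Big),
$$

so (5) follows from (6). Since $\hat\chi^s$ is meromorphic, this convergence allows at most a simple pole at $1/\lambda_0$ in the disc $|z|\le1/|\lambda_0|$. The convergence is therefore exponential. Finally, $c(X)>0$ when $X$ is uniformly close to $\mathbf w$.

### 4.2 When the pole is present

Let $p$ have period $N$. Choose coordinates $(x,y)\in\mathbb R^{d_u}\times\mathbb R^{d_s}$ centred at $p$, with $W^u_{\rm loc}(p)=\{y=0\}$ and $dy_1(\mathbf w)>0$. Let $\varphi(x)\ge0$ be a bump function with $\varphi(0)>0$.

Consider the points whose backward orbit stays within a fixed small distance of that of $p$ for $nN$ steps. This set contains one cylinder and is covered by boundedly many, each fixing the symbols from time $-nN+O(1)$ to time $O(1)$. By the definition of $\mu_+$, its mass is comparable to

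$$
\Theta^n,\qquad \Theta=e^{-NP_0}J^w_N(p)/J^u_N(p).
\tag{7}
$$

*Proof of (a).* Take a small open and closed neighbourhood $K$ of $p$ in its slice. Let $\Sigma_n$ be the union of the local unstable leaves through $F^{nN}K$. Over the support of $\varphi$, it is separated from the rest of $\Lambda$. So there is a smooth $A$ equal to $y_1\varphi(x)$ near $\Sigma_n$ and to zero near the rest of $\Lambda$. Then

$$
C(A)=\int_{\Sigma_n}\varphi\,dy_1(\mathbf w)\,d\mu_++\int_{\Sigma_n}y_1\,d\varphi(\mathbf w)\,d\mu_+ .
$$

By (7), the first term is comparable to $\Theta^n$. The second is $o(\Theta^n)$, because $y_1\to0$ on $\Sigma_n$. Hence $C\ne0$.

*Proof of (b).* Put $\kappa=J^w_N(p)$ and define $\beta$ by $\kappa^\beta=\Theta$. While an orbit stays in the chart, $F^N$ multiplies $|y|$ by $\kappa$, up to a bounded total distortion. For a bump function $b\ge0$ with $b(0)>0$, estimate (7) gives

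$$
I(r):=\int b(y/r)\,\varphi(x)\,dy(\mathbf w)\,d\mu_+\asymp r^\beta .
$$

Let $\psi$ be the compactly supported primitive of $b(y)-2b(2y)$, and take $A=\psi(y/r)\varphi(x)$. Then

$$
r\,C(A)=I(r)-2I(r/2)+O(r^{1+\beta}).
$$

If $C=0$, then $I(r/2)/I(r)\to\frac12$, so $\beta=1$. This says that $J^u_N(p)=e^{-NP_0}$.

As $p$ is arbitrary, Livšic's theorem shows that $\log J^u$ is cohomologous to $-P_0$. Hence $\rho$ has maximal entropy and $P(\log J^w)=P(f_1)=0$. By [15, Theorem 4.11], $\Lambda$ is then also an attractor of $F^{-1}$. It is thus open and closed, so $\Lambda=M$.

Conversely, under these conditions $\log J^u$ is cohomologous to a constant, and $\mu$ is the SRB measure of $F^{-1}$. Integration by parts along stable leaves shows that $\int d(A\circ F^{-t})(\mathbf w)\,d\mu$ stays bounded. By the second limit in (6), $\lambda_0^t$ times this integral tends to $C(A)\mu_-(1)$. Since $|\lambda_0|<1$, we get $C=0$. ∎

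## 5. Cancellation of the stable resonances

We now drop (W).

**Theorem 3.** *Let $\mathcal U$ be an open set of $C^\infty$ diffeomorphisms over which the attractor persists. For every $R$, the maps for which $\Delta$ and $\Delta^s$ have no common zero in $|z|\le R$ form an open dense subset of $\mathcal U$. Consequently, for a residual set of maps and for all $A$ and $X$:*

*(i) every pole of $\hat\chi^s$ is a pole of $\hat\chi^u$ with the opposite principal part, and is not the inverse of a Ruelle–Pollicott resonance;*

*(ii) at every pole of $\hat\chi$, the function $\hat\chi^s$ is regular.*

Openness follows from (T3), and the two consequences follow from Theorem 1. For density, we show that an eigenvalue of $L$ and an eigenvalue of the operator $\mathcal L$ of Section 3 cannot move together.

### 5.1 A persistent common eigenvalue

Suppose that every map in some nonempty open set has a common zero in $|z|\le R$. After shrinking this set, the number of zeros of $\Delta\Delta^s$ in $|z|<R+1$ is bounded on it. Choose a map that maximises the number of *distinct* zeros there.

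Near this map no zero can split. Hence $L$ and $\mathcal L$ have a common eigenvalue $\lambda(F)$, with constant multiplicities $m$ and $\tilde m$. By Theorem 1, $|\lambda|<1$. Write the two spectral projectors as $\sum h_i\otimes\ell_i$ and $\sum\tilde h_i\otimes\tilde\ell_i$. By (2), every smooth field $Y$ satisfies

$$
\frac1m\sum_i\ell_i(\mathcal D_Yh_i)=\frac1{\tilde m}\sum_i\tilde\ell_i(\mathcal D_Y\tilde h_i).
\tag{8}
$$

Within this neighbourhood we may choose $F$ with two further properties.

**(H1)** At some point $p$ of period $N$, the eigenvalues of $DF^N_p$ are multiplicatively independent.

This excludes countably many proper algebraic conditions on the derivative. Sternberg's theorem [19] then gives smooth coordinates centred at $p$ in which $F^N(x,y)=(Ux,Sy)$, with $\|U^{-1}\|<1$ and $\|S\|<1$.

**(H2)** There is a point $(0,y_0)\in W^u(p)$ such that all coordinates of $y_0$ in an eigenbasis of $S$ are nonzero.

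To obtain this, move a homoclinic point along $W^s_{\rm loc}(p)$ by a perturbation supported away from the rest of its orbit and from the orbit of $p$. Then shrink the chart and replace the point by a forward iterate.

### 5.2 Perturbations in thin strips

Take test functions $\varphi$ and $\psi$ supported near zero, and a constant vector $\mathbf v\in\mathbb R^{d_u}$. We apply (8) to

$$
Y_n=f\,\mathbf v,\qquad f(x,y)=\varphi(x)\,\psi(S^{-n}y).
$$

*The left side.* Write $h_i=L^{nN}h_i^{(n)}$. The coefficients of $h_i^{(n)}$ in the basis $(h_j)$ are $\lambda^{-nN}$ times polynomials in $n$. Changing $y$ to $S^ny$ gives

$$
\sum_i\ell_i(\mathcal D_{Y_n}h_i)=|\det U|^{-n}\sum_i\int h_i^{(n)}(U^{-n}x,y)\,(\partial_{\mathbf v}\ell_i)(x,S^ny)\,\varphi(x)\psi(y)\,dx\,dy .
$$

By Lemma A of the Appendix, this equals

$$
|\det U|^{-n}\lambda^{-nN}\big(q(n)+o(1)\big),
\tag{9}
$$

where $q$ is a polynomial and

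$$
q(0)=\sum_i\langle h_i(0,\cdot),\psi\rangle\,\langle\partial_{\mathbf v}\ell_i(\cdot,0),\varphi\rangle .
$$

*The right side.* Represent a plane $V$ as the graph of a matrix $a:\mathbb R^{d_u}\to\mathbb R^{d_s}$. Identify $Q$ with $\mathbb R^{d_s}$ by $[(v_1,v_2)]\mapsto v_2-av_1$. Then

$$
\tilde F^N(x,y,a)=(Ux,Sy,SaU^{-1}),
$$

and the cocycle on $Q$ is $S$. The flow of $Y_n$ moves $a$ with velocity $\dot a$ and acts on $Q$ with generator $B$, where

$$
\dot a=-a\mathbf v\,(f_x+f_ya),\qquad B=-a\mathbf v\,f_y .
$$

Here $f_x$ and $f_y$ are row vectors. Therefore

$$
\tilde\ell(\mathcal D_{Y_n}\tilde h)=\int\big(f\,\partial_{\mathbf v}\tilde\ell+\dot a\cdot\partial_a\tilde\ell+\tilde\ell B\big)\,\tilde h .
$$

Write $\tilde h=\mathcal L^{nN}\tilde h^{(n)}$, and substitute $y=S^ny'$ and $a=S^na'U^{-n}$. The density $\tilde h\,dx\,dy\,da$ becomes

$$
|\det U|^{-n}\,S^n\,\tilde h^{(n)}(U^{-n}x,y',a')\,dx\,dy'\,da'.
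$$

We may insert a fixed cutoff in $a'$, since $\tilde h^{(n)}$ is supported in $\tilde\Lambda$.

The only large coefficient is $f_y=\varphi\,d\psi\,S^{-n}$. It occurs only in the combinations

$$
f_ya=\varphi\,d\psi\;a'U^{-n},\qquad BS^n=-S^na'U^{-n}\mathbf v\,\varphi\,d\psi .
$$

Thus $fS^n$, $\dot a\otimes S^n$ and $BS^n$ are all $O(\|S\|^n)$, with all their derivatives in $(x,y',a')$. Lemma A, with $(y,a)$ as the stable variable, bounds the right side of (8) by

$$
C\,|\det U|^{-n}|\lambda|^{-nN}\,n^{\tilde m}\|S\|^n .
\tag{10}
$$

### 5.3 End of the proof

Comparing (9) and (10) gives $q(n)\to0$, so $q=0$. As $\varphi$, $\psi$ and $\mathbf v$ are arbitrary,

$$
\sum_ih_i(0,\cdot)\otimes d_x\ell_i(\cdot,0)=0\quad\text{near the origin.}
$$

By Lemma B(i), the germs $h_i(0,\cdot)$ are linearly independent. So every $\ell$ in the span of the $\ell_i$ is constant on $W^u_{\rm loc}(p)$.

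This constant is a linear function of $\ell$, invariant under $\ell\mapsto\ell\circ F^N$. The only eigenvalue of that map on the span is $\lambda^N\ne1$, so the constant is zero. Lemma B(ii) now shows that all $\ell_i$ vanish near $\Lambda$. This contradicts $\ell_i(h_i)=1$. ∎

Theorems 2 and 3 together give an explicit cancelled pole. For a generic attractor satisfying (W), with $d_s=1$ or with totally disconnected slices, $1/\lambda_0$ is a simple pole of both $\hat\chi^s$ and $\hat\chi^u$ whenever $c(X)C(A)\neq0$. It is never a pole of their sum. Here we used that the exception in Theorem 2(b) is nowhere dense, since it forces all periodic orbits to have the same unstable volume exponent.

## 6. Two examples

### 6.1 Stable resonances with arbitrary frequencies

On the product of a circle and two unit discs, consider this invertible analogue of the rotators of [5]:

$$
F_0(\theta,\zeta,\zeta')=\big(2\theta,\ \tfrac14\zeta+\tfrac12e^{i\theta},\ \nu\zeta'\big),\qquad 0<|\nu|<1 .
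$$

Take $A=\operatorname{Re}\zeta'$ and $X=\partial/\partial\operatorname{Re}\zeta'$. Then $\chi(t)=\chi^s(t)=\operatorname{Re}\nu^t$ and $\chi^u=0$. As in [5], the pole $1/\nu$ has any prescribed frequency and width, and belongs to the stable part alone.

Now perturb $F_0$ generically. By continuity, $\hat\chi^s$ and $\hat\chi$ each keep a pole near $1/\nu$. By Theorem 3 these poles are different, and both belong to $\hat\chi^u$. The resonance of the toy model thus splits in two. One pole is observable and is carried by the unstable part. The other is shared by the two parts and cancels.

### 6.2 A relaxation time longer than the mixing time

Let $F_0$ be a hyperbolic automorphism of the 2-torus, with stable eigenvalue $\kappa$. Its $n$-th iterate has $|\det(1-F_0^n)|$ fixed points, so $\Delta(z)=1-z$.

Fix $0<\varepsilon<|\kappa|/2$. By (T3), for $F$ close to $F_0$, all centred correlation functions of smooth observables and all total responses are $O(\varepsilon^t)$. On the other hand, $\lambda_0$ is close to $\kappa$. Unless $\rho$ has maximal entropy, Theorem 2 gives, for suitable $A$ and $X$,

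$$
\chi^s(t)\sim-\chi^u(t)\sim c(X)C(A)\,\lambda_0^t .
$$

The relaxation time of each part therefore exceeds the mixing time by an arbitrarily large factor, on open sets of uniformly hyperbolic maps. This also happens for area-preserving maps, where the total response is exactly a correlation function.

There is no conflict with the fact that $\chi^u$ is a correlation function. It correlates $A$ with the unstable divergence of $X^u$, which in general is only Hölder continuous.

## 7. Conclusion

The stable susceptibility of every smooth mixing hyperbolic attractor is meromorphic, and its poles are zeros of the determinant (3). Such poles exist for fractal attractors and Anosov maps, and need no dissipation. Generically they lie outside the Ruelle–Pollicott spectrum but leave no trace in the total response, because the unstable part contains the same poles with opposite principal parts.

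We have not proved that every zero of $\Delta^s$ is generically a pole. Existence of a pole is established only under the criteria of Theorem 2 and near the maps of Section 6.1. Flows and finite smoothness are not treated.

## Appendix A. Two lemmas on distributions

**Lemma A.** *Let $h$ and $\ell$ be distributions near the origin of $\mathbb R^k\times\mathbb R^l$, with dual variables $(\xi,\eta)$. Suppose that their wavefront sets over the origin lie in $\{\xi=0\}$ and $\{\eta=0\}$ respectively. For a test function $\vartheta$ supported close to the origin,*

$$
I(E,E')=\int h(Ex,y)\,\ell(x,E'y)\,\vartheta(x,y)\,dx\,dy
$$

*is bounded and Lipschitz on the set of matrices $\|E\|,\|E'\|\le\frac12$. The bounds involve finitely many derivatives of $\vartheta$.*

*Proof.* After a cutoff, $\hat h$ and $\hat\ell$ grow at most polynomially. Moreover $\hat h(\xi,\eta)$ decays rapidly for $|\xi|\ge|\eta|$, and $\hat\ell(\xi',\eta')$ does so for $|\eta'|\ge|\xi'|$. Up to a constant,

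$$
I=\int\hat h(\xi,\eta)\,\hat\ell(\xi',\eta')\,\hat\vartheta(-\zeta)\,d\xi\,d\eta\,d\xi'\,d\eta',\qquad
\zeta=(\xi'+E^{T}\xi,\ \eta+E'^{T}\eta').
$$

We have $|\xi'|\le|\zeta|+\frac12|\xi|$ and $|\eta|\le|\zeta|+\frac12|\eta'|$. If $|\xi|\le|\eta|$ and $|\eta'|\le|\xi'|$, all four frequencies are therefore $O(|\zeta|)$. Otherwise they are bounded by a constant times the sum of $|\zeta|$ and the frequencies of the factors that decay rapidly. So the integral converges absolutely and uniformly, also after differentiation in $E$ and $E'$. ∎

For the next lemma, recall that a distribution can be restricted to any disc whose conormal bundle avoids its wavefront set [20, §8.2]. Tested on a smooth function, the restriction depends smoothly on the disc. Each estimate involves finitely many derivatives of the disc and of the test function. By (T2), this applies to the $h_i$ on stable leaves, and to the $\ell_i$ on discs close to unstable leaves.

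**Lemma B.** *Let $\sum h_i\otimes\ell_i$ be the spectral projector of a Ruelle–Pollicott resonance, and assume (H1) and (H2).*

*(i) If $h$ is in the span of the $h_i$ and its restriction to $W^s(p)$ vanishes near $p$, then $h=0$.*

*(ii) If the restrictions of all $\ell_i$ to $W^u(p)$ vanish near $p$, then all $\ell_i$ vanish near $\Lambda$.*

*Proof.* (i) Such $h$ form a finite-dimensional space invariant under $L^N$. Any compact part of $W^s(p)$ is eventually mapped close to $p$, so $h$ restricts to zero on all of $W^s(p)$. By density and continuity, it restricts to zero on every local stable leaf. Disintegrating volume along these leaves gives $h=0$ (compare [14, Lemma 3.8]).

(ii) Let $\ell$ be in the span of the $\ell_i$. By invariance, it restricts to zero on all of $W^u(p)$. By (H2), this leaf contains a graph $y=\gamma(x)$ with $\gamma(0)=y_0$. It therefore contains the graphs

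$$
\gamma_n(x)=S^n\gamma(U^{-n}x)
$$

over a fixed ball, for all large $n$.

Use complex eigencoordinates for $S$, with eigenvalues $s=(s_1,\dots,s_{d_s})$. Let $\sum_{\mathbf k}\ell_{\mathbf k}(x)y^{\mathbf k}$ be the Taylor series of $\ell$ in $y$. In every $C^r$ norm,

$$
\gamma_n^{\mathbf k}=(s^{\mathbf k})^n\big(y_0^{\mathbf k}+o(1)\big).
$$

Suppose some $\ell_{\mathbf k}$ is nonzero on the ball, and let $\varrho$ be the largest $|s^{\mathbf k}|$ among such indices. Taylor's formula on the graph of $\gamma_n$ gives, for every test function $\varphi$,

$$
\sum_{|s^{\mathbf k}|=\varrho}(s^{\mathbf k}/\varrho)^n\,y_0^{\mathbf k}\,\ell_{\mathbf k}(\varphi)\longrightarrow0 .
$$

The unimodular numbers $s^{\mathbf k}/\varrho$ are distinct by (H1), and $y_0^{\mathbf k}\ne0$ by (H2). So every term vanishes, a contradiction. Hence $\ell$ vanishes to infinite order along $W^u_{\rm loc}(p)$. By invariance and density, it does so along every unstable leaf of $\Lambda$.

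Now let $u$ be a smooth density supported near $\Lambda$. Write $\ell(u)=\ell^{(n)}(F^n_*u)$, where $\ell^{(n)}$ is a combination of the $\ell_i$ with coefficients $O(\Gamma^n)$ for some $\Gamma$. Disintegrate $u$ along local smooth foliations close to the unstable direction.

By the graph transform and bounded distortion, $F^n_*u$ is a superposition, of bounded total weight, of densities on discs of fixed size. These discs and densities are bounded in every $C^r$, uniformly in $n$. Each disc is within $O(\theta^n)$ of an unstable leaf in $C^0$, for some $\theta<1$. By interpolation, it is within $O(\theta^{n/2})$ in every $C^r$.

Taylor's formula at that leaf gives $|\ell(u)|\le C_K\,\Gamma^n\theta^{nK/2}$ for every $K$. Choosing $K$ large and letting $n\to\infty$ yields $\ell(u)=0$. ∎
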